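\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\ints}{{\mathbb Z}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\one}{{\mathbf 1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{frontmatter}

\title{On cycle decompositions of de Bruijn graphs and the number of $k$-Abelian singletons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we disprove a conjecture of Karhum\"aki, Puzynina, Rao and Whiteland on $k$-Abelian singletons, the words which are alone in their $k$-Abelian equivalence class. Let $N_m(n)$ be the number of necklaces of length $n$ on $m$ letters. According to the conjecture, the number of singletons of length $L$ is $\Theta(L^{N_m(k-1)-1}).$ We show that for $m=2$ and every sufficiently large odd $k,$ the exponent is smaller by at least $c2^{k/2}/k^2,$ where $c>0$ is an absolute constant. The main step is a stability version of Mykkeltveit's theorem that the de Bruijn graph cannot be split into more than $N_m(n)$ cycles. More precisely, we prove that in a decomposition into $N_m(n)-D$ cycles, all but $O(nD)+m^{g(n)+o(n)}$ of the cycles are necklaces, where $g(n)$ is the largest divisor of $n$ not exceeding $n/3.$ Both the factor $n$ and the exponent $g(n)$ are optimal. The proof combines the critical factorization theorem and the return time theorem of Ornstein and Weiss. The application to singletons uses the description of $k$-Abelian classes by Eulerian paths.
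\end{abstract}

\end{frontmatter}

\section{Introduction}

The question of how much of a word is determined by the numbers of occurrences of its short factors has received considerable attention (see for instance \cite{CKPW, FP, Ka80, KPRW, KSZ}). Let $A$ be an alphabet of $m\geq 2$ letters and let $k$ be a positive integer. Words $u,v\in A^*$ are {\it $k$-Abelian equivalent}, in symbols $u\thicksim_k v,$ when every non-empty word of length at most $k$ occurs equally often in both. Karhum\"aki, Saarela and Zamboni \cite{KSZ} observed that the members of a class are the Eulerian paths, with a given starting point, of a de Bruijn graph with multiplicities on its edges. From this they deduced that the words of length $L$ fall into $\Theta(L^{m^k-m^{k-1}})$ classes.

A word whose class contains no other word is called a {\it $k$-Abelian singleton}. We write $\mathcal S_{k,m}(L)$ for the number of singletons of length $L,$ and
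\[N_m(n)=\frac1n\sum_{d\mid n}\varphi(d)m^{n/d}\]
for the number of necklaces of length $n.$ Karhum\"aki, Puzynina, Rao and Whiteland \cite{KPRW} showed that a long singleton winds successively around pairwise disjoint cycles of the de Bruijn graph on $A^{k-1}.$ By a theorem of Mykkeltveit \cite{My72}, conjectured by Golomb \cite{Go} and later reproved in \cite{CHP}, there are at most $N_m(k-1)$ such cycles. This gives $\mathcal S_{k,m}(L)=O(L^{N_m(k-1)-1}),$ and it was conjectured in \cite{KPRW} that for all $k$ and $m$
\begin{equation}\label{conj}
\mathcal S_{k,m}(L)=\Theta\left(L^{N_m(k-1)-1}\right).
\end{equation}

Put $n=k-1.$ To attain the bound one has to split $A^n$ into $N_m(n)$ cycles and to order them so that each one touches the next. The obvious cycles to try are the necklaces, and then the ordering is a Gray code for necklaces. For $m=2$ and odd $n,$ the existence of such codes was conjectured by Savage \cite{Sa} (see also \cite{DD, Mu}). It was checked for $n\leq 15$ in \cite{KPRW}, and Dzoba \cite{Dz} has recently obtained such codes for prime $n.$ For $m=2$ and even $n\geq4$ there is no Gray code, because too many necklaces have an even number of $1$'s. However, this does not refute (\ref{conj}). There are other decompositions into $N_2(n)$ cycles, and they may remove the obstruction, as happens for $n=4$ (see Example~\ref{four}).

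We show that for large $n$ they cannot, and hence that the conjecture is false:

\begin{theorem}\label{main}
There is a constant $c>0$ such that for every sufficiently large odd $k,$
\[\mathcal S_{k,2}(L)=O\left(L^{N_2(k-1)-1-c2^{k/2}/k^2}\right)\qquad (L\rightarrow\infty).\]
\end{theorem}

The proof requires control of all decompositions in which the number of cycles is close to the maximum. Let $g(n)$ denote the largest divisor of $n$ which is at most $n/3.$ The terms in the next statement are defined in \S\ref{back}.

\begin{theorem}\label{stab}
Fix $m\geq 2$ and $\delta>0.$ There is a constant $C$ with the following property. If $n\geq3$ and $A^n$ is decomposed into $N_m(n)-D$ cycles, then
\[\sum_{z}\bigl|\,p(z)-n\,\bigr|\leq C\left(nD+m^{g(n)+\delta n}\right),\]
where $z$ runs over the cycles of the decomposition which are not necklaces, and $p(z)$ is the length of $z.$
\end{theorem}

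Every term of the sum is at least $1.$ Thus for $m=2$ and $D=0$ at most $2^{n/3+o(n)}$ necklaces can be disturbed, whereas the parity obstruction has size at least $2^{n/2}/n.$ We are not aware of an earlier stability result for Mykkeltveit's theorem.

Our setting resembles that of \cite{KSZ}, with families of circular words in place of words. The cycles which are not necklaces have, in total, the same factors of length $n$ as the necklaces which they replace. In this sense the two families are $n$-Abelian equivalent. One passes from a cycle to a necklace by deleting a factor if the cycle is long, and by doubling a factor if it is short. We prove that when the words have positive entropy, these operations can preserve the factor statistics only if the deletions outweigh the doublings. On the other hand, in a decomposition with the maximal number of cycles they balance exactly.

The sections are arranged as follows. In \S\ref{back} we fix notation and collect the facts we need on cycles, singletons and $k$-Abelian classes. In \S\ref{short} we show that cycles much shorter than $n$ are rare. In \S\ref{entropy} we compare deletions and doublings in stationary random words. In \S\ref{stability} we prove Theorem~\ref{stab} and discuss its sharpness. Finally in \S\ref{last} we deduce Theorem~\ref{main}.

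\section{$k$-Abelian equivalence \& cycle decompositions}\label{back}

\subsection{Definitions and first properties}

Let $A=\{0,1,\ldots,m-1\}$ and $n\geq3.$ For $z\in A^\ints$ and $i\leq j$ we write $z[i,j)=z_i\cdots z_{j-1}.$ For $e\in A^n$ we denote by $e^\infty$ the bi-infinite word of period $n$ with $e^\infty[0,n)=e.$ A positive integer $\rho$ is a {\it period} of a finite word $w$ if $w_i=w_{i+\rho}$ whenever both sides are defined.

\begin{definition}\rm
A {\it cycle} is a periodic word $z\in A^\ints,$ taken up to shift, whose factors $z[t,t+n),$ $0\leq t<p,$ are distinct, where $p=p(z)$ is the least period. We call these factors the {\it windows} of $z,$ we call $p$ its {\it length}, and $s=s(z)=p-n$ its {\it excess}. A cycle is a {\it necklace} if $p$ divides $n,$ and is {\it exceptional} otherwise. A {\it decomposition} is a set of cycles whose sets of windows form a partition of $A^n.$
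\end{definition}

The windows of a necklace form a conjugacy class, so the necklaces form a decomposition with $N_m(n)$ cycles. An exceptional cycle has $s\neq0.$ We call it {\it long} if $s>0$ and {\it short} if $s<0.$ We also regard $A^n$ as the set of edges of the de Bruijn graph on $A^{n-1}.$ In this graph, deleting cycles leaves every indegree equal to the outdegree. Hence any set of cycles with disjoint windows extends to a decomposition.

For a decomposition with $N_m(n)-D$ cycles, let $\X$ be the set of its exceptional cycles and let $U\subseteq A^n$ be the set of their windows. We put
\[X=\mbox{Card}(\X),\qquad T=\sum_{z\in\X}|s(z)|,\]
and we write $T=T^++T^-,$ where $T^+$ and $T^-$ are the contributions of the long and the short cycles. Note that $X\leq T.$

The proof of the next lemma is Mykkeltveit's argument \cite{My72}. We repeat it because we need to keep track of the non-primitive words.

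\begin{lemma}\label{balance}
We have $D\geq0.$ The set $U$ is closed under conjugation and
\[0\leq T^+-T^-=\mbox{\rm Card}(U)-nX\leq nD.\]
\end{lemma}

\begin{proof}
Let $\zeta=\exp(2\pi i/n)$ and $P(e)=\sum_{j=0}^{n-1}e_j\zeta^j.$ Call $e\in A^n$ {\it marked} if $\mbox{Im}\,\zeta P(e)>0\geq \mbox{Im}\,P(e),$ that is, if $P(e)\neq0$ and $\arg P(e)\in(-2\pi/n,0].$ For a cycle $z$ put $P_t=P(z[t,t+n)).$ Then
\[\zeta P_{t+1}=P_t-z_t+z_{t+n}\qquad\mbox{and}\qquad \sum_{t=0}^{p-1}P_t=0.\]
In particular $z[t,t+n)$ is marked if and only if $\mbox{Im}\,P_{t-1}>0\geq\mbox{Im}\,P_t.$ So $z$ has a marked window unless all the $P_t$ are real. In the latter case the $\zeta P_t$ are real too, whence all the $P_t$ vanish and $z$ is a necklace.

Along a necklace $P_t=\zeta^{-t}P_0.$ A necklace with $P_0\neq0$ therefore has length $n$ and exactly one marked window. It follows that the number of cycles in the decomposition is at most the number of necklaces with $P_0\neq0,$ plus the number of necklaces with $P_0=0$ which belong to the decomposition. Thus $D\geq0,$ and at most $D$ necklaces of length less than $n$ are missing from the decomposition.

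Now $U$ is the union of the missing necklaces, of which there are $X+D.$ Hence $nX\leq\mbox{Card}(U)\leq n(X+D).$ Finally $\mbox{Card}(U)=\sum_{z\in\X}(n+s(z)).$
\end{proof}

\noindent We shall often compare a cycle with the necklace through one of its windows. If $z$ has excess $s,$ $e=z[t-n,t)$ and $x=e^\infty,$ then
\begin{equation}\label{junction}
x_i=z_{t+i}\quad(-n\leq i<0),\qquad\qquad x_i=z_{t+i+s}\quad(0\leq i<n).
\end{equation}
So near the origin, $x$ looks like $z$ with $s$ letters deleted if $s>0,$ and with $|s|$ letters repeated if $s<0.$

\begin{example}\label{four}\rm
Let $m=2$ and $n=4.$ Four of the six necklaces have an even number of $1$'s, so there is no Gray code. The necklaces $0001$ and $0011$ have together the same windows as the short cycle $001$ and the long cycle $00011.$ Thus
\[0,\quad 00011,\quad 001,\quad 01,\quad 0111,\quad 1\]
is a decomposition with $D=0,$ in which consecutive cycles share a factor of length $3.$
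\end{example}

\subsection{The structure of singletons}

Let $k=n+1.$ We identify a word with the walk $v_0,v_1,\ldots$ formed by its successive factors of length $n.$ The steps of this walk are the factors of length $k.$ By \cite{KSZ}, two walks which start at the same word and use each step equally often give $k$-Abelian equivalent words. The next lemma is a reformulation of results in \cite[\S5]{KPRW}.

\begin{lemma}\label{structure}
Let $v_0,v_1,\ldots$ be the walk of a $k$-Abelian singleton. There are cycles $z^{(1)},\ldots,z^{(r)}$ with disjoint windows, and intervals of indices $I_1<\cdots<I_r,$ such that:
\begin{enumerate}
\item $v_i$ is a window of $z^{(j)}$ if and only if $i\in I_j,$ and on $I_j$ the walk follows $z^{(j)};$
\item every other word of $A^n$ occurs at most twice in the walk.
\end{enumerate}
Consequently, if $r\leq R$ for all singletons, then $\mathcal S_{k,m}(L)=O(L^{R-1}).$
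\end{lemma}

\begin{proof}
A {\it return} to $v\in A^n$ is the part of the walk between two consecutive occurrences of $v.$ Exchanging two adjacent and different returns to $v$ would produce a different equivalent word. So for each $v,$ all returns to $v$ are equal.

Suppose $v$ occurs at least three times. Its return cannot visit a word $w$ twice, for then $w$ would have one return avoiding $v$ and another passing through $v.$ So the return to $v$ is a cycle $z.$ This cycle is traversed twice in succession, so every window $w$ of $z$ has $z$ as its return. Hence the walk follows $z$ from the first to the last occurrence of $w.$ All these stretches contain the second occurrence of $v,$ so their union is an interval. Two cycles obtained in this way are equal as soon as they share a window. This proves both items.

For the last statement, a singleton is determined by the lengths of the intervals $I_j$ together with data ranging over a finite set which does not depend on $L.$ Given $L$ and these data, the sum of the lengths is fixed.
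\end{proof}

\subsection{The number of words of small entropy}

Let $\M$ be the compact space of shift-invariant probability measures on $A^\ints.$ For a periodic word $z,$ let $\mu_z\in\M$ be the uniform measure on its shifts. For $\mu\in\M$ let $h_k(\mu)$ be the conditional entropy, in base $m,$ of a letter given the $k-1$ preceding letters. The function $h_k$ is continuous on $\M,$ and $h_k(\mu)$ decreases to the entropy $h(\mu)$ as $k\rightarrow\infty.$ The following estimate is standard (see \cite{Cs}). It rests on the fact that the number of $k$-Abelian classes is polynomial.

\begin{lemma}\label{types}
Let $\theta>0$ and $1\leq k\leq n.$ At most $m^{k-1}(n+1)^{m^k}m^{\theta n}$ words $e\in A^n$ satisfy $h_k(\mu_{e^\infty})<\theta.$
\end{lemma}

\begin{proof}
Group the words $e$ according to the numbers of circular occurrences of all words of length $k.$ There are at most $(n+1)^{m^k}$ classes, and $h_k$ is constant on each of them. Fix a class, and let $Q(a\mid w)$ be the frequency with which $w\in A^{k-1}$ is followed by $a$ in its members (an arbitrary probability vector if $w$ does not occur). The product of the $n$ values of $Q$ read circularly along $e$ equals $m^{-nh_k}$ for each $e$ in the class. Summed over all $e\in A^n$ with a given suffix of length $k-1,$ this product is at most $1.$ So the class has at most $m^{k-1}m^{nh_k}$ members.
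\end{proof}

\section{Short cycles \& repetitions}\label{short}

A window of a cycle of excess $-\sigma$ begins and ends with the same word of length $\sigma.$ In this section we use these repetitions to show that short cycles with large $\sigma$ make a negligible contribution to $T.$ More precisely:

\begin{theorem}\label{tail}
Fix $m\geq2$ and $0<\delta<1.$ There are constants $C_1$ and $K_0$ such that for all sufficiently large $n,$ every decomposition of $A^n,$ and every power of two $K\geq K_0,$
\[\sum_{z\in\X,\ s(z)\leq-K}|s(z)|\leq \frac{C_1T}{\sqrt K}+m^{g(n)+\delta n}.\]
\end{theorem}

Let $H$ be the binary entropy function. Choose $\eta,\gamma\in(0,\delta)$ so small that $\gamma<1/2$ and $4\eta+\gamma+H(\gamma)\leq\delta/4.$ We say a word $w$ is {\it rough} if it has no period $\rho\leq\eta|w|.$ To each power of two $q\geq K_0$ we associate the lengths
\[\lambda=\lfloor\sqrt q\rfloor\qquad\mbox{and}\qquad\ell=\lfloor\gamma^2q/24\rfloor.\]
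We take $K_0$ large in terms of $\eta,$ $\gamma$ and $\delta.$ In particular $1/\eta\leq\lambda\leq\ell.$ Throughout this section, implied constants depend only on $m$ and $\delta.$

A short exceptional cycle $z$ of excess $-\sigma$ has {\it scale} $q$ if $q\leq\sigma<2q.$ For such a cycle we put
\[E(z)=\left\{t\in[0,p)\,:\, z_t\neq z_{t-\sigma},\ \mbox{and both}\ z[t,t+\lambda)\ \mbox{and}\ z[t,t+\ell)\ \mbox{are rough}\right\}.\]
We call $z$ {\it simple} if $p\leq\delta n/2$ or $\mbox{Card}(E(z))<\gamma n.$

\begin{lemma}\label{simple}
There are $O(n\,m^{g(n)+\delta n/2})$ simple cycles of scale at least $K_0.$
\end{lemma}

\begin{proof}
At most $2m^{\delta n/2}$ cycles have $p\leq\delta n/2.$ To count the others, fix $p.$ This determines $\sigma,q,\lambda$ and $\ell.$

Let $L\in\{\lambda,\ell\}.$ Going from left to right, choose disjoint intervals $[t,t+L)$ with $t\in[0,p)$ and $z[t,t+L)$ not rough, so as to cover all such $t.$ There are at most $2n/L$ intervals, and at most $2m^{\eta L}$ words of length $L$ are not rough. So the intervals and their contents can be specified in at most
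\[m^{\left(H(2/L)+2/L+2\eta\right)n}\]
ways. The set $E(z)$ and the letters at its positions can be specified in at most $m^{(H(\gamma)+\gamma)n}$ ways. For $K_0$ large, all this amounts to at most $m^{\delta n/2}$ possibilities.

At each position $t$ whose letter has not yet been specified we have $z_t=z_{t-\sigma}.$ So it suffices to give one further letter in each orbit of $t\mapsto t-\sigma$ on $\ints/p\ints.$ The number of orbits is $d=\gcd(p,n).$ Since $p$ does not divide $n,$ we have $d\leq p/2<n/2.$ As $d$ divides $n,$ it follows that $d\leq g(n).$
\end{proof}

\begin{definition}\rm
A {\it repetition} of scale $q$ is a pair $(e,\sigma)$ with $e\in U,$ $q\leq\sigma<2q$ and $\sigma+2\ell\leq n,$ such that the prefixes of $e$ of lengths $\lambda$ and $\ell$ are rough, and $y=e^\infty$ satisfies
\begin{equation}\label{rep}
y_i=y_{i+\sigma}\qquad(-2\ell\leq i<2\ell).
\end{equation}
\end{definition}

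\noindent We count the repetitions in two ways.

\begin{lemma}\label{many}
If $\X$ contains $X_q$ non-simple short cycles of scale $q,$ then there are at least $\gamma^2nqX_q/12$ repetitions of scale $q.$
\end{lemma}

\begin{proof}
Let $z$ be one of these cycles and let $-\sigma$ be its excess. Split $[0,p)$ into at most $3n/q$ intervals of length at most $q/2.$ By the Cauchy--Schwarz inequality, at least $\gamma^2nq/3$ ordered pairs of elements of $E(z)$ lie in a common interval. At most $4\ell n\leq\gamma^2nq/6$ of these pairs are at distance less than $2\ell.$ Hence there are at least $\gamma^2nq/12$ pairs $j,t\in E(z)$ with $2\ell\leq t-j\leq q/2.$

For such a pair let $x=(z[t-n,t))^\infty.$ By (\ref{junction}),
\begin{equation}\label{run}
x_i=x_{i+\sigma}\quad(-\sigma\leq i<0),\qquad\qquad x_0=z_{t-\sigma}\neq z_t=x_\sigma.
\end{equation}
Put $e=x[j-t,j-t+n).$ This is a conjugate of a window of $z,$ so $e\in U.$ It begins with $z[j,j+\ell),$ so the two prefixes in question are rough. The interval $[j-t-2\ell,j-t+2\ell)$ is contained in $[-\sigma,0),$ so (\ref{rep}) holds. Also $\sigma+2\ell\leq n,$ because $p>\delta n/2\geq2\ell.$ Thus $(e,\sigma)$ is a repetition.

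By (\ref{run}), $t-j$ is the least $i\geq0$ for which $y=e^\infty$ has $y_i\neq y_{i+\sigma}.$ So $(e,\sigma)$ determines the window $z[t-n,t),$ and hence $z,$ $t$ and $j.$ The repetitions we have constructed are therefore distinct.
\end{proof}

\begin{lemma}\label{few}
For $q\leq n$ there are $O(nT/\sqrt q)$ repetitions of scale $q.$
\end{lemma}

\begin{proof}
We classify the repetitions $(e,\sigma)$ according to the cycle $z\in\X$ of which $e$ is a window. Let $s$ and $p$ be its excess and length.

First suppose $|s|>\eta\lambda.$ If $(e,\sigma)$ and $(e,\sigma')$ are repetitions, then the rough prefix of $e$ of length $\ell$ occurs in $e$ at both $\sigma$ and $\sigma'.$ So either $\sigma=\sigma'$ or $|\sigma-\sigma'|>\eta\ell.$ Hence each $e$ belongs to $O(1)$ repetitions. The cycles with $|s|>\eta\lambda$ have in total at most
\[\sum(n+|s|)\leq T\left(\frac n{\eta\lambda}+1\right)=O(nT/\sqrt q)\]
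windows, which settles this case.

Next fix $z\in\X$ with $|s|\leq\eta\lambda,$ and write $e=z[\tau,\tau+n)$ with $0\leq\tau<p.$ Using (\ref{junction}) with $t=\tau-s\equiv\tau+n\pmod p,$ condition (\ref{rep}) becomes
\begin{align}
z_a&=z_{a+\sigma}&&(\tau\leq a<\tau+2\ell),\label{right}\\
z_{a-s}&=z_{a+\sigma}&&(\tau-2\ell\leq a<\tau).\label{left}
\end{align}
Suppose $(\tau,\sigma)$ and $(\tau',\sigma')$ both give repetitions, with $0\leq\tau'-\tau\leq\ell$ and $|\sigma-\sigma'|\leq\eta\ell.$ We claim that $\sigma=\sigma'$ and $\tau'-\tau<\lambda.$

By (\ref{right}) for both pairs, the rough word $z[\tau',\tau'+\ell)$ occurs at $\tau'+\sigma$ and at $\tau'+\sigma'.$ Hence $\sigma=\sigma'.$ Now (\ref{right}) for $\tau$ and (\ref{left}) for $\tau'$ give $z_a=z_{a-s}$ for $\tau\leq a<\tau'.$ If $\tau'-\tau\geq\lambda,$ then the rough word $z[\tau,\tau+\lambda)$ has period $|s|,$ where $1\leq|s|\leq\eta\lambda.$ This is a contradiction, and the claim follows.

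Cover $[0,p)\times[q,2q)$ by $O(p/q)$ boxes with sides $\ell$ and $\lceil\eta\ell\rceil.$ By the claim each box gives at most $\lambda$ repetitions, so $z$ accounts for $O(p/\sqrt q)$ of them. It remains to note that $\sum_{z\in\X}p(z)\leq2nT.$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tail}]
By Lemmas~\ref{many} and \ref{few}, the non-simple cycles of scale $q$ contribute at most $2qX_q=O(T/\sqrt q)$ to the sum. Summing over the powers of two $q\geq K$ gives the first term. By Lemma~\ref{simple}, the simple cycles contribute $O(n^2m^{g(n)+\delta n/2}),$ which is less than $m^{g(n)+\delta n}$ for large $n.$
\end{proof}

\section{Entropy \& centered squares}\label{entropy}

For $s\in\ints$ define $J_s:A^\ints\rightarrow A^\ints$ by
\[(J_sz)_i=\left\{\begin{array}{ll}z_i&\mbox{for}\ i<0,\\ z_{i+s}&\mbox{for}\ i\geq0.\end{array}\right.\]
This is the operation which appears in (\ref{junction}). The aim of this section is the following result, in which $\Ex$ denotes expectation.

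\begin{theorem}\label{drift}
Let $(\mu,s,z)$ be a random element of $\M\times(\ints\setminus\{0\})\times A^\ints$ such that:
\begin{enumerate}
\item given $(\mu,s),$ the word $z$ has law $\mu;$
\item given $\mu,$ the word $J_sz$ has law $\mu;$
\item $h(\mu)>0$ almost surely, and $\Ex|s|<\infty.$
\end{enumerate}
Then $\Ex s>0.$
\end{theorem}

We say that $z$ has a {\it square centered at} $t$ if $z[t-q,t)=z[t,t+q)$ for some $q\geq1.$ We will need to know that not every position is the center of a square. For this we use two classical results.

\begin{theorem}\label{cft}{\rm[Critical factorization theorem, see \cite[Chapter 8]{Lo}]}
Let $w$ be a word of length at least $2$ with least period $\rho.$ Then $w=w'w''$ with $w',w''$ non-empty, in such a way that every non-empty word which is both suffix-comparable with $w'$ and prefix-comparable with $w''$ has length at least $\rho.$
\end{theorem}

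\begin{theorem}\label{ow}{\rm[Ornstein and Weiss \cite{OW}]}
Let $\mu\in\M$ be ergodic, and let $R_\ell(z)$ be the least $r>\ell$ with $z[r,r+\ell)=z[0,\ell).$ Then $\ell^{-1}\log_mR_\ell(z)\rightarrow h(\mu)$ for $\mu$-almost every $z.$
\end{theorem}

\begin{lemma}\label{free}
Let $\mu\in\M$ with $h(\mu)>0.$ With positive $\mu$-probability, $z$ has no square centered at $0.$
\end{lemma}

\begin{proof}
The entropy of $\mu$ is the average of the entropies of its ergodic components (see \cite{Wa}), so we may assume that $\mu$ is ergodic. Suppose to the contrary that almost every $z$ has a square centered at every position. Let $B_k$ be the set of all $z$ with $R_\ell(z)\leq5\ell$ for some $\ell\geq k.$ By Theorem~\ref{ow}, $\mu(B_k)\rightarrow0$ as $k\rightarrow\infty.$

Fix $k,$ and let $z$ have a square centered at every position. We claim that $z[t-q,t)=z[t,t+q)$ for some $q\geq3k$ and $0<t<12k.$ Let $\rho$ be the least period of $z[0,12k).$ If $\rho\geq3k,$ take for $t$ the position given by Theorem~\ref{cft}. Any square centered there has $q\geq\rho.$ If $\rho<3k,$ take for $t=q$ a multiple of $\rho$ in $[3k,6k).$

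Put $\ell=\lfloor q/3\rfloor,$ so that $k\leq\ell<q\leq5\ell.$ For $t-q\leq j\leq t-\ell$ we have $z[j,j+\ell)=z[j+q,j+q+\ell),$ so the $j$th shift of $z$ lies in $B_k.$ These are at least $2q/3$ of the $8q+1$ values of $j$ in $[-4q,4q],$ a proportion greater than $1/14.$ Thus for almost every $z,$ some forward or some backward ergodic average of the indicator of $B_k$ exceeds $1/14.$ The maximal ergodic theorem gives $1\leq28\,\mu(B_k)$ for every $k,$ a contradiction.
\end{proof}

For $z\in A^\ints,$ let $F(z)$ be the set of all $j\geq0$ such that no non-empty suffix of $\cdots z_{-2}z_{-1}$ is a prefix of $z_jz_{j+1}\cdots.$ Let $G(z)=\min F(z),$ with $G(z)=\infty$ if $F(z)$ is empty. Note that $G(z)=0$ if and only if $z$ has no square centered at $0.$ The difference between deleting and doubling lies in the next observation: a deletion may destroy an element of $F(z),$ but a doubling never creates one.

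\begin{lemma}\label{shift}
For all $z$ and $s$ we have $F(J_sz)=\{j-s\,:\,j\in F(z),\ j\geq s\}.$ In particular $G(J_sz)=\infty$ if $G(z)=\infty,$ and otherwise
\[G(J_sz)-G(z)\geq-s+s^+\one_{\{G(z)=0\}},\]
where $s^+=\max\{s,0\}.$
\end{lemma}

\begin{proof}
The words $z$ and $J_sz$ agree at all negative positions. So an integer $i\geq0$ lies in $F(J_sz)$ if and only if no non-empty suffix of $\cdots z_{-2}z_{-1}$ is a prefix of $z_{i+s}z_{i+s+1}\cdots.$ If $i+s\geq0,$ this says that $i+s\in F(z).$ If $i+s<0,$ it fails because of the suffix $z[i+s,0).$ This proves the formula, and so $G(J_sz)\geq G(z)-s.$ When $G(z)=0$ and $s>0,$ the stated inequality is just $G(J_sz)\geq0.$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{drift}]
Put $a(\mu)=\mu(G<\infty)$ and $b(\mu)=\mu(G=0).$ By Lemma~\ref{free}, $a(\mu)\geq b(\mu)>0$ almost surely. Let $\psi$ be a bounded non-negative Borel function on $\M,$ and for each positive integer $L$ set
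\[\Delta_L=\min\{G(J_sz),L\}-\min\{G(z),L\}.\]
By the first two hypotheses, $(\mu,z)$ and $(\mu,J_sz)$ have the same law. Hence $\Ex[\psi(\mu)\Delta_L]=0.$

By Lemma~\ref{shift} we have $\Delta_L\geq-s^+,$ which is integrable. Moreover $\Delta_L=0$ when $G(z)=\infty,$ and $\Delta_L\rightarrow G(J_sz)-G(z)$ otherwise. Fatou's lemma gives
\[0\geq\Ex\left[\psi(\mu)\left(-s\one_{\{G(z)<\infty\}}+s^+\one_{\{G(z)=0\}}\right)\right].\]
Conditioning on $(\mu,s),$ we obtain $\Ex[\psi(\mu)a(\mu)s]\geq\Ex[\psi(\mu)b(\mu)s^+].$ Now take $\psi=\one_{\{a\geq\varepsilon\}}/a$ and let $\varepsilon\rightarrow0.$ By dominated convergence,
\[\Ex s\geq\Ex\left[s^+\,\frac{b(\mu)}{a(\mu)}\right]\geq0.\]
Since $s$ never vanishes and $\Ex s\geq0,$ the event $s>0$ has positive probability. So the middle term is strictly positive.
\end{proof}

\section{Stability of the necklace decomposition}\label{stability}

We now pass from decompositions to a stationary random word, in the manner of Furstenberg's correspondence principle \cite{Fu}. The role of Theorem~\ref{tail} is to ensure that no negative excess is lost in the limit.

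\begin{proof}[Proof of Theorem~\ref{stab}]
We may assume $\delta<1.$ Suppose to the contrary that there is a sequence of decompositions along which
\begin{equation}\label{contra}
\frac{T}{nD+m^{g(n)+\delta n}}\longrightarrow\infty.
\end{equation}
Then $n\rightarrow\infty.$ All limits below are taken along this sequence or a subsequence.

We first show that the excesses are bounded on average. By Lemma~\ref{balance}, $T^-=(1/2+o(1))T.$ Theorem~\ref{tail} gives
\[T^-\leq KX+C_1T/\sqrt K+o(T).\]
Choosing $K$ with $C_1/\sqrt K\leq1/4,$ we find a constant $C_2$ such that eventually $X\leq T\leq C_2X.$ In particular $nD=o(X),$ and so by Lemma~\ref{balance}
\begin{equation}\label{even}
\mbox{Card}(U)=(1+o(1))nX\qquad\mbox{and}\qquad T^+-T^-=o(X).
\end{equation}

Choose $e\in U$ uniformly at random. Let $z'$ be the cycle with window $e,$ shifted so that $z'[-n,0)=e.$ Let $s'$ be its excess, and let $x=e^\infty.$ We have
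\[\Prob(|s'|>K)\leq\frac{T(n/K+1)}{nX}\leq C_2\left(\frac1K+\frac1n\right),\]
so the laws of $s'$ are tight. Passing to a subsequence, we may assume that $(\mu_{z'},s',z')$ converges in law to a random element $(\mu,s,z)$ of $\M\times(\ints\setminus\{0\})\times A^\ints.$ We now check the hypotheses of Theorem~\ref{drift}.

Given its cycle, $z'$ is uniformly distributed on the shifts of that cycle. Hence
\[\Ex[\phi(\mu_{z'},s')f(z')]=\Ex\left[\phi(\mu_{z'},s')\int f\,d\mu_{z'}\right]\]
for all bounded continuous $\phi$ and $f.$ This identity passes to the limit, which gives the first hypothesis.

Since $U$ is closed under conjugation, $x$ has law $\mu_x$ given $\mu_x.$ By (\ref{junction}), $x$ and $J_{s'}z'$ agree on $[-n,n).$ Also, for a fixed word $w,$ the numbers of occurrences of $w$ in one period of $z'$ and in $n$ consecutive positions of $x$ differ by at most $|s'|+2|w|.$ As the laws of $s'$ are tight, the distance between $\mu_x$ and $\mu_{z'}$ tends to $0$ in probability. Therefore $(\mu_x,x)$ converges in law to $(\mu,J_sz),$ and the second hypothesis follows in the same way as the first.

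By (\ref{contra}), eventually $\mbox{Card}(U)\geq X\geq m^{\delta n}.$ For fixed $k$ the set $\{h_k<\delta/2\}$ is open in $\M,$ so Lemma~\ref{types} gives
\[\Prob\left(h_k(\mu)<\delta/2\right)\leq\liminf\,\Prob\left(h_k(\mu_x)<\delta/2\right)=0.\]
Thus $h(\mu)\geq\delta/2$ almost surely.

Finally, for a fixed integer $r,$ each cycle of excess $r$ is chosen with probability $(n+r)/\mbox{Card}(U)=(1+o(1))/X.$ So $\Prob(s=r)$ is the limiting proportion of cycles of excess $r$ in $\X.$ By Fatou's lemma, $\Ex s^+\leq\liminf T^+/X\leq C_2.$ By Theorem~\ref{tail}, the cycles with excess at most $-K$ contribute at most $C_1C_2/\sqrt K+o(1)$ to $T^-/X.$ Hence $T^-/X$ converges to $\Ex(-s)^+,$ which is therefore finite. This completes the verification of the hypotheses. Together with (\ref{even}), it also shows that
\[\Ex s\leq\liminf\,\frac{T^+-T^-}{X}=0,\]
which contradicts Theorem~\ref{drift}.
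\end{proof}

\noindent For decompositions with the maximal number of cycles, the bound has the right exponent:

\begin{corollary}\label{sharp}
Fix $m\geq2.$ The largest number of exceptional cycles in a decomposition of $A^n$ into $N_m(n)$ cycles is $m^{g(n)+o(n)}.$
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{stab} with $D=0.$ For the lower bound we use pairs of necklaces which meet twice, the double adjacencies of \cite{My75}. Let $g=g(n)$ and $d=n/g\geq3.$ For $u\in A^{g-1}$ put $\alpha=u0$ and $\beta=u1.$ The necklaces of $\alpha^{d-1}\beta$ and $\alpha^{d-2}\beta^2$ are distinct, and both pass through the two distinct vertices $\beta\alpha^{d-2}u$ and $\alpha^{d-2}\beta u$ of the de Bruijn graph on $A^{n-1}.$ Exchanging their continuations at the first vertex merges them into one cycle. Doing the same at the second vertex splits this cycle into two exceptional ones.

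Each of these pairs of necklaces meets at most $2n$ of the pairs, itself included. So we can choose at least $m^{g-1}/(2n)$ disjoint pairs and modify them all without changing the number of cycles.
\end{proof}

\begin{remark}\rm
The factor $n$ in the term $nD$ cannot be lowered either. The circular words of length $n+1$ whose letters sum to $0$ modulo $m$ form a decomposition of $A^n.$ It has $m^n/(n+1)+O(m^{(n+1)/2})$ cycles, almost all of excess $1.$ Hence $T\sim m^n/n$ and $D\sim m^n/n^2.$
\end{remark}

\section{The number of binary $k$-Abelian singletons}\label{last}

In this section $m=2$ and $n=k-1$ is even. We give a necklace the sign $+1$ or $-1$ according as its windows contain an even or an odd number of $1$'s. The following imbalance is the known obstruction to Gray codes for necklaces (see \cite{KPRW, Sa}).

\begin{lemma}\label{parity}
The sum of the signs of all necklaces is at least $2^{n/2}/n.$
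\end{lemma}

\begin{proof}
The words fixed by a rotation of order $d$ are the $d$th powers, and their signs add up to $(1+(-1)^d)^{n/d}.$ By Burnside's lemma, the sum of the signs of the necklaces is $\frac1n\sum\varphi(d)2^{n/d},$ taken over the even divisors $d$ of $n.$ The term $d=2$ gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider a $k$-Abelian singleton, and let $z^{(1)},\ldots,z^{(r)}$ and $I_1,\ldots,I_r$ be as in Lemma~\ref{structure}. Put $\Delta=N_2(n)-r.$ By that lemma, it suffices to show that $\Delta\geq c'2^{n/2}/n^2$ for all large even $n,$ where $c'>0$ is an absolute constant.

Extend $\{z^{(1)},\ldots,z^{(r)}\}$ to a decomposition. By Lemma~\ref{balance} at most $\Delta$ cycles are added, and $0\leq D\leq\Delta.$ Theorem~\ref{stab} with $\delta=1/15$ gives
\begin{equation}\label{Tbound}
X\leq T\leq C\left(n\Delta+2^{2n/5}\right).
\end{equation}
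The added cycles have at most $n\Delta+T$ windows in total, and each of these occurs at most twice in the walk of the singleton.

We call $j\in\{1,\ldots,r-1\}$ a {\it break} if the intervals $I_j$ and $I_{j+1}$ are not adjacent, or if one of $z^{(j)}$ and $z^{(j+1)}$ is exceptional. In the first case a window of an added cycle occurs between $I_j$ and $I_{j+1}.$ So the number of breaks is at most $2(n\Delta+T)+2T.$

Suppose $j$ is not a break. Then the walk steps from a window $aw$ of the necklace $z^{(j)}$ to a window $wb$ of the necklace $z^{(j+1)},$ where $a,b\in\{0,1\}.$ As $wa$ is a window of $z^{(j)},$ we must have $a\neq b.$ Hence these two necklaces have opposite signs.

Thus the signs alternate between consecutive breaks, and the signs of the necklaces among $z^{(1)},\ldots,z^{(r)}$ add up to at most $2n\Delta+4T+1.$ At most $\Delta+T$ necklaces do not appear in this list. By Lemma~\ref{parity} and (\ref{Tbound}),
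\[\frac{2^{n/2}}n\leq(2n+1)\Delta+5T+1\leq(5C+3)\,n\Delta+5C\,2^{2n/5}+1.\]
For large $n$ the last two terms together are less than half of the left-hand side. Therefore
\[\Delta\geq\frac{2^{n/2}}{(10C+6)\,n^2},\]
as required.
\end{proof}

\begin{corollary}
For every sufficiently large odd $k,$ the conjectured estimate {\rm(\ref{conj})} fails over the binary alphabet.
\end{corollary}

\begin{remark}\rm
The proof of Theorem~\ref{stab} uses compactness, so it does not give an explicit value of $k$ at which (\ref{conj}) fails. Example~\ref{four} shows that some lower bound on $k$ is needed in the argument. We have also not determined the exact exponent of $\mathcal S_{k,2}(L)$ for odd $k.$ In particular we do not know whether the loss in the exponent has order exactly $2^{k/2}/k^2.$
\end{remark}

\end{document}
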